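\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\up}{\,{\uparrow}}
\newcommand{\dn}{\,{\downarrow}}

\title[Non-spherical intervals]{Non-spherical intervals in the higher Bruhat and higher Stasheff--Tamari orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct open intervals in the higher Bruhat orders and in the higher Stasheff--Tamari orders which are homotopy equivalent to a wedge of fifteen $4$-spheres. This disproves the conjectures of Reiner and of Edelman and Reiner on the homotopy types of intervals in these posets, and it shows that their M\"obius functions are unbounded. The first example is built in a Gray tensor product of strings of squares. The second is obtained from it along an explicit retraction.
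\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The higher Bruhat orders $B(n,d)$ were defined by Manin and Schechtman \cite{MS} as a generalization of the weak order $B(n,1)$ on permutations. Their simplicial counterparts, the higher Stasheff--Tamari orders $S(N,D)$, go back to Kapranov and Voevodsky \cite{KV} and to Edelman and Reiner \cite{ER}. The elements of $B(n,d)$ are the cubical tilings of a cyclic zonotope, and those of $S(N,D)$ are the triangulations of a cyclic polytope. In either poset, the refinements of a fixed subdivision form an interval, called \emph{facial}, whose proper part has the homotopy type of a sphere \cite{Ram2,ERR}. Reiner conjectured that every other interval of $B(n,d)$ has contractible proper part (\cite{Rei}; see also \cite{McC}). The same conjecture for $S(N,D)$ originates in the work of Edelman and Reiner (\cite{ER}; see also \cite{ERR,RR}). Both would imply that the M\"obius function takes only the values $0$ and $\pm1$.

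In this note we show that both conjectures are false, and that so is this consequence. An open interval with the homotopy type of
\[
\textstyle\bigvee^{15}S^4
\]
occurs in $B(d+39,d)$ for every $d\ge17$ (Theorem~\ref{thm:bruhat}), and in $S(D+40,D)$ for every even $D\ge36$ (Theorem~\ref{thm:tamari}). In each of these dimensions the M\"obius function is unbounded (Corollary~\ref{cor:unbounded}).

The earlier results that we know of are all positive. The proper part of the whole poset was shown to be spherical by Rambau \cite{Ram2} for $B(n,d)$, and by Edelman, Rambau and Reiner \cite{ERR} for $S(N,D)$. Reiner's conjecture holds for $d=1$ by a theorem of Bj\"orner \cite{Bj1}, and for $d=2$ by a theorem of McConville \cite{McC}. The intervals of $S(N,D)$ were determined for $D\le3$ in \cite{ER}. On the other hand, Ziegler \cite{Zie} showed that $B(6,2)$ is not a lattice and that $B(8,3)$ is not ordered by inclusion, and phenomena of this kind underlie our construction. Two orders on triangulations were defined in \cite{ER}. We use the one generated by flips, which agrees with the other by a theorem of Williams \cite{Wil}.

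Our approach comes from higher category theory. Kapranov and Voevodsky \cite{KV} described $B(n,d)$ and $S(N,D)$ as posets of parallel cells in the Gray cube $\square^n=[1]^{\otimes n}$ and in an oriental, respectively. Campion and Maehara \cite{CM} showed that every object of $\Theta_2$ is a retract of a Gray cube, by laying it out along a string of smaller cubes, and they used this to carry the Gray tensor product from one class of shapes to the other (see \cite{Cam} for higher dimensions). We borrow this idea, though none of their theorems. We place strings of squares inside cubes and take their Gray tensor product. The result has enough room to wire together several logical gates, and its intervals are intervals of $B(n,d)$. We then exhibit a shifted Gray tensor product of paths as a retract of a subcomplex of an oriental (Theorem~\ref{thm:retract}), which carries the example to $S(N,D)$. No machine computation is involved.

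We have not tried to minimize the dimensions. A smaller version of the construction already contradicts Reiner's conjecture for every $d\ge5$ (Remark~\ref{rmk:small}). We do not decide it for $d=3,4$, and we make no claim about $S(N,D)$ for odd or small $D$.

Section~\ref{sec:background} recalls the two families of posets. Section~\ref{sec:necklaces} treats tensor products of strings of cubes, and Section~\ref{sec:bruhat} constructs the interval in $B(n,d)$. Section~\ref{sec:retract} gives the retraction, and Section~\ref{sec:tamari} applies it to $S(N,D)$.

\section{Background}\label{sec:background}

After fixing notation, we recall the higher Bruhat orders, the chain complexes which model cubes and orientals, and the higher Stasheff--Tamari orders.

\subsection{Notation}

A \emph{word} is a finite sequence of $0$s and $1$s. It is \emph{rising} if it is weakly increasing, \emph{falling} if it is weakly decreasing, and \emph{monotone} if it is one of these. We write $\bar x=1-x$. An integer used as a letter is read modulo $2$. A family of sets is identified with its indicator function.

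Topological statements about a poset refer to its order complex. We use the following facts, for which see \cite{Bj2}.
\begin{itemize}
\item The value $\mu(x,y)$ is the reduced Euler characteristic of the open interval $(x,y)$.
\item If a complex is covered by finitely many subcomplexes whose intersections are all empty or contractible, then it is homotopy equivalent to the nerve of the cover.
\item If some element of a finite lattice has no complement, then the proper part of the lattice is contractible.
\end{itemize}

\subsection{Higher Bruhat orders}

The \emph{packet} of $Q=\{q_1<\dots<q_{r+1}\}\subseteq\{1,\dots,n\}$ is the list $(Q\setminus q_1,\dots,Q\setminus q_{r+1})$. A family $X$ of $r$-sets is \emph{consistent} if its values on each packet form a monotone word. Following \cite{Zie}, we take $B(n,d)$ to be the set of consistent families of $(d+1)$-sets, with the order generated by adding one set at a time.

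A family $W$ of $(d+2)$-sets determines a directed graph $\Gamma_W$ on the $(d+1)$-sets. It contains a path through the packet of each $Q$, running forwards if $W(Q)=0$ and backwards if $W(Q)=1$. A \emph{cut} of $W$ is a lower set $X$ of $\Gamma_W$. In other words, $X$ is falling on the packet of $Q$ when $W(Q)=0$, and rising when $W(Q)=1$.

\begin{thm}[{\cite{MS}, \cite[\S\S2 and 4]{Zie}}]\label{thm:MS}
The empty and the full family are the least and greatest elements of $B(n,d)$. The graph $\Gamma_W$ is acyclic if and only if $W$ is consistent.
\end{thm}

Thus every maximal chain of $B(n,d)$ consists of cuts of a unique consistent $W$. Conversely, nested cuts of a consistent $W$ are comparable in $B(n,d)$.

\subsection{Directed complexes}

We follow Steiner \cite{St}. A \emph{directed complex} is a chain complex of free abelian groups with a chosen basis of \emph{faces}. A chain is \emph{positive} if its coefficients are nonnegative, and a linear map is positive if it preserves positive chains. The \emph{source facets} and \emph{target facets} of a face $b$ are the faces with negative and positive coefficient in $\partial b$, respectively. A positive $p$-chain $x$ is a \emph{cell} if it has a \emph{table}: positive chains $x_i^\pm$ for $0\le i\le p$, with $x_p^\pm=x$, with $x_0^\pm$ single vertices, and with $\partial x_i^\pm=x_{i-1}^+-x_{i-1}^-$ for $i\ge1$.

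We write $[m]$ for the complex of a path with vertices $0,\dots,m$. The Gray tensor product is the usual tensor product of chain complexes, and a \emph{grid} is a tensor product of paths. The \emph{oriental} $\calO_N$ is the simplicial chain complex of the simplex with $N$ ordered vertices. Grids and orientals are loop-free \cite[\S3]{St}. In particular, the relation ``a target facet of $b$ is a source facet of $b'$'' has no cycles.

A \emph{filling} of a pair $(x,y)$ of positive $p$-chains is a positive chain $c$ with $\partial c=y-x$. We write $x\le y$ if there is one.

\begin{lem}\label{lem:sweep}
Let $c$ be a filling of $(x,y)$ in a grid or an oriental.
\begin{enumerate}
\item We can write $c$ as a sum of faces $b_1+\dots+b_l$ so that every $x+\partial(b_1+\dots+b_i)$ is positive.
\item If $x=y$, then $c=0$.
\item Suppose that $x$ lies in a subcomplex $A$, and that $A$ contains every $(p+1)$-face whose source facets it contains. Then $c$ lies in $A$.
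\end{enumerate}
\end{lem}
\begin{proof}
Order the faces of $c$ compatibly with the relation above. The coefficient of a given $p$-face then first increases and then decreases, which gives (1). For (2), apply (1) with $x=y=0$, noting that $b_1$ would have a source facet. Part (3) follows from (1) by induction on $i$.
\end{proof}

\subsection{Higher Stasheff--Tamari orders}\label{subsec:tamari}

Let $C(N,D)$ be the convex hull of $N$ points on the moment curve in $\mathbb R^D$. All ordered $D$-simplices on these points are positively oriented. Hence the triangulations of $C(N,D)$ are exactly the positive $D$-chains of $\calO_N$ whose boundary is the oriented boundary of $C(N,D)$ \cite[\S4.5]{DRS}. The relation $\le$ on them is the order of $S(N,D)$ for even $D$, and its opposite for odd $D$. The lower and upper hulls of $C(N,D+1)$ are the two bounds of this poset \cite[Theorem 1.1]{Ram1}.

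A triangulation lifts to a piecewise linear section of $C(N,D+1)\to C(N,D)$, and a filling $c$ of two triangulations $(x,y)$ triangulates the region between their sections. A \emph{cut} of $c$ is a positive chain $x+\partial c'$ with $c'$ and $c-c'$ positive. The cuts of $c$ correspond to the sets of simplices of $c$ which are lower sets for the relation above. They form a lattice whose operations are the pointwise minimum and maximum of sections. In particular these operations do not depend on $c$.

\begin{lem}\label{lem:whisker}
For every $D$-cell $x$ of $\calO_N$ with $D<N$, there is a positive chain $w$ such that $x+w$ is a triangulation. For $y\ge x$, adding $w$ is an isomorphism $[x,y]\to[x+w,y+w]$.
\end{lem}
\begin{proof}
The first claim is trivial for $D=0$. By induction there is $w'$ such that $x_{D-1}^-+w'$, and hence also $x_{D-1}^++w'$, is a triangulation of $C(N,D-1)$. Let $w$ be the sum of a filling from the least triangulation to the former and a filling from the latter to the greatest.

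Order a filling $c$ of $(x,y)$ as in Lemma~\ref{lem:sweep}. Each intermediate chain becomes a triangulation when $w$ is added, so it has no simplex in common with $w$. Thus no facet of a simplex of $c$ occurs in $w$. It follows that every element of $[x+w,y+w]$ contains $w$.
\end{proof}

\section{Necklaces in Cubes}\label{sec:necklaces}

Here we single out a subcomplex $T$ of the Gray cube, together with a class of consistent families which give cells of $T$.

A face of $\square^n$ is a pair $(e,\xi)$, where $e\subseteq\{1,\dots,n\}$ is its set of directions and $\xi_j\in\{0,1\}$ is given for $j\notin e$. Put $\nu(e,j)=\#\{i\in e:i<j\}$. The source facets of $(e,\xi)$ are obtained by fixing one coordinate $i\in e$ at the value $\nu(e,i)$.

Divide $\{1,\dots,n\}$ into consecutive intervals called \emph{blocks}, and divide each block into consecutive intervals called \emph{beads}. The \emph{necklace} of a block is the following subcomplex of the cube on that block. A face belongs to it if, for some bead, all earlier coordinates are fixed at $1$ and all later ones at $0$. Let $T\subseteq\square^n$ be the tensor product of the necklaces.

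A set is \emph{good} if it meets at most one bead of each block, and \emph{bad} otherwise. For a bad set $Q$, let $q$ be least such that the $q$-th and $(q+1)$-st elements of $Q$ lie in different beads of one block, and put $\sgn Q=q \bmod 2$.

\begin{definition}\label{def:admissible}
A family $X$ of $r$-sets is \emph{admissible} if it agrees with $\sgn$ on bad sets and satisfies the following conditions.
\begin{enumerate}
\item[(A1)] It is monotone on the packet of every good $(r+1)$-set.
\item[(A2)] Suppose that $e$ and $e'$ are good, and that $e'$ is obtained by moving the $q$-th element of $e$ to a later bead of the same block. Then $X(e)\ge X(e')$ for odd $q$, and $X(e)\le X(e')$ for even $q$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:admissible}
An admissible family is consistent. On the packet of a bad set $Q$, it is falling if $\sgn Q=0$ and rising if $\sgn Q=1$. Conversely, for $r\ge2$, a consistent family of $r$-sets which agrees with $\sgn$ on bad sets is admissible.
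\end{thm}
\begin{proof}
Let $X$ agree with $\sgn$ on bad sets, and let $Q$ and $q$ be as above. The word of $X$ on the packet of $Q$ is
\[
(q-1,\dots,q-1,\ s_1,\ s_2,\ q,\dots,q),
\]
with $s_1$ in position $q$. It is monotone in the stated direction unless $(s_1,s_2)=(q,q-1)$. In that case it is not monotone at all, provided that $r\ge2$.

If the $(q-1)$-st element of $Q$ lies in the same block as the $q$-th, then $s_1=q-1$. If the $(q+2)$-nd does, then $s_2=q$. Otherwise $Q$ meets this block in exactly two points. The two sets obtained by deleting one of them are then both bad, in which case $s_1=s_2$, or both good. In the latter case the condition $(s_1,s_2)\ne(q,q-1)$ is (A2), and every instance of (A2) arises in this way.
\end{proof}

\begin{example}\label{ex:product}
Take one block with $m$ beads of size $n_0$, and let $r=d+1\ge2$. Then (A2) is vacuous, and the admissible families form an interval of $B(mn_0,d)$ isomorphic to $B(n_0,d)^m$. The sections constructed in \cite[\S3]{CM} land in single necklaces of this kind, with beads of varying sizes.
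\end{example}

The rest of this section is needed only for Section~\ref{sec:tamari}. The next lemma is the usual dictionary between consistent families and tilings \cite{KV}. For a consistent family $X$ of $(d+1)$-sets, put
\[
\langle X\rangle=\sum_{|\tau|=d}(\tau,\xi^\tau),\qquad \xi^\tau_j=X(\tau\cup j)+\nu(\t au,j).
\]

\begin{lem}\label{lem:flip}
Let $e$ be a $(d+1)$-set. There is a face $(e,\xi)$ whose source facets all occur in $\langle X\rangle$ if and only if $e\notin X$ and $X\cup\{e\}$ is consistent. In this case $\xi$ is unique, and $\langle X\cup\{e\}\rangle=\langle X\rangle+\partial(e,\xi)$. If $X$ is a cut of a consistent $W$, then $X\cup\{e\}$ is also a cut exactly when $(e,\xi)$ occurs in $\langle W\rangle$.
\end{lem}
\begin{proof}
Put $\omega_j=\xi_j+\nu(e,j)$ for $j\notin e$. Comparing coordinates, the source facets occur in $\langle X\rangle$ exactly when $X(e)=0$ and, on the packet of each $e\cup j$, the family $X$ has value $\bar\omega_j$ before $e$ and $\omega_j$ after $e$. Adding $e$ to $X$ replaces each source facet by the opposite facet, and changes no other term. The last claim compares $\omega_j$ with $W(e\cup j)$.
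\end{proof}

\begin{lem}\label{lem:cell}
For admissible $X$, let $[X]$ be the sum of the terms of $\langle X\rangle$ with $\tau$ good. Then $\langle X\rangle-[X]$ does not depend on $X$, and $[X]$ is a cell of $T$.
\end{lem}
\begin{proof}
The first claim holds because supersets of bad sets are bad. Let $\tau$ be good. If $\tau$ meets a bead, then the definition of $\sgn$ gives $\xi^\tau=1$ on the earlier beads of that block and $\xi^\tau=0$ on the later ones. If $\tau$ misses a block, then (A2) says that $\xi^\tau$ weakly decreases from each bead of the block to each later one. So $[X]$ lies in $T$.

Let $X_i^-$ and $X_i^+$ be the admissible families of $(i+1)$-sets which are respectively $0$ and $1$ on all good sets. By Theorem~\ref{thm:admissible}, both are cuts of every admissible family $W$ of $(i+2)$-sets. Lemma~\ref{lem:flip} then gives $\partial[W]=[X_i^+]-[X_i^-]$. Hence the $[X_i^\pm]$ for $i<d$ complete $[X]$ to a table.
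\end{proof}

\section{The Higher Bruhat Orders}\label{sec:bruhat}

This section is devoted to the following theorem.

\begin{thm}\label{thm:bruhat}
For every $d\ge17$, the poset $B(d+39,d)$ has an open interval homotopy equivalent to $\bigvee^{15}S^4$.
\end{thm}

We first define a set $\calT$ of consistent families of $(d+2)$-sets. We then find an interval whose maximal chains all come from $\calT$, and compute its homotopy type by a nerve argument.

Put $k=d+3\ge20$. A \emph{factor} consists of three consecutive blocks, having $4$, $3$ and $2$ beads, all of size two. We call these its \emph{pairs} $1$, $2$ and $3$. From left to right, the ground set consists of
\begin{center}
a point, \quad factor $1$, \quad factor $2$, \quad $k-20$ points, \quad factor $3$, \quad a point.
\end{center}
Each single point is a block. The pairs of factors $1$ and $2$ are placed in the order $1,2,3$, and those of factor $3$ in the order $3,2,1$. Thus $n=k+36=d+39$.

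A \emph{site} is a good $k$-set, that is, a choice of one bead in each block. For a site $c$, we write $c[i]$ for $c$ with its $i$-th element deleted, and $c[i,j]=c[j,i]$ for $c$ with two elements deleted. These are all the good sets of sizes $k-1$ and $k-2$. Each pair occupies two positions $i,i+1$ of a site. We order its beads from left to right if $i$ is odd, and from right to left if $i$ is even. Using these orders, we write a site as $(c^1,c^2,c^3)$, with one coordinate for each factor, where
\[
c^g\in\Omega=\{0,1,2,3\}\times\{-1,0,1\}\times\{0,1\}.
\]
A \emph{line} is an ordered set of sites obtained by varying the bead of one pair.

A family $W$ of $(k-1)$-sets assigns the word $(W(c[1]),\dots,W(c[k]))$ to each site $c$. Condition (A1) says that these words are monotone. Condition (A2) says that they \emph{decrease along lines}: if $c$ precedes $c'$ on a line, then each of the two letters of $c$ in the corresponding pair is at least each of the two letters of $c'$ in that pair.

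Our basic gadget is the assignment of three-letter words to the points $(t_1,t_2,t_3)$ of $\Omega$ shown in Table~\ref{table}. It depends on a variable $x\in\{0,1\}$. One checks directly that the $i$-th letter is weakly decreasing in $t_i$, whatever the values of $x$ and of the stars.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|llll}
(t_2,t_3) & t_1=0 & t_1=1 & t_1=2 & t_1=3\\ \hline
(-1,0) & 000\ \text{(low)} & 011\up & 011\up & 011\up\\
(-1,1) & 110\dn & 110\dn & 110\dn & 110\dn\\ \hline
(0,0) & x0\bar x\ \text{(gate)} & x11\up & x{*}{*} & xxx\dn\\
(0,1) & \bar x\bar x\bar x\up & \bar x{*}{*} & \bar x00\dn & \bar x1x\ \text{(gate)}\\ \hline
(1,0) & 001\up & 001\up & 001\up & 001\up\\
(1,1) & 100\dn & 100\dn & 100\dn & 111\ \text{(high)}
\end{array}
\]
\caption{The gadget}\label{table}
\end{table}

In factors $1$ and $3$, the two starred points are called \emph{special}. In factor $2$ only $(2,0,0)$ is special, and we replace the entry $\bar x{*}{*}$ by $\bar x00\dn$. A site with three special coordinates is a \emph{junction}; there are four of these. Fixing two coordinates at special points and letting the third vary gives a copy of $\Omega$, which we call a \emph{gadget}. Each gadget has its own variable.

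There are four gadgets in factor $2$, one through each junction. We call their variables \emph{inner}. There are two gadgets in each of factors $1$ and $3$, and we call their variables \emph{outer}. Each junction lies on two outer gadgets, so that the outer variables and the junctions are the vertices and edges of a $4$-cycle.

\begin{definition}\label{def:T}
Let $\calT$ be the set of families $W$ of $(k-1)$-sets which agree with $\sgn$ on bad sets and which, for some values of the eight variables, have the following words.
\begin{enumerate}
\item At a junction, the word is any monotone word in which both letters of pair $1$ of each factor equal the first letter ($x$ or $\bar x$) of the relevant entry of the table.
\item Suppose that $c^g$ is the only non-special coordinate. Write the $i$-th letter of the entry at $c^g$ in both positions of pair $i$ of factor $g$. For an entry marked $\uparrow$, put $0$ in all earlier positions and $1$ in all later ones. For $\downarrow$, do the opposite. In factor $3$, whose pairs are reversed, interchange the two arrows. For an entry with no arrow, extend the word by repeating its leftmost and rightmost letters.
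\item Suppose that at least two coordinates are non-special, the first being $c^g$ and the last $c^{g'}$. For $t\in\Omega$, put $\varphi(t)=1$ if $t_1+t_2+t_3<2$, and $\varphi(t)=0$ otherwise. Write $\varphi(c^g)$ from position $2$ to the end of factor $g$, and $\varphi(c^{g'})$ in the remaining positions up to $k-1$. The first and last letters are $1$ and $0$ if $\varphi(c^g)>\varphi(c^{g'})$, and are $0$ and $1$ otherwise.
\end{enumerate}
Junctions and gates are called \emph{free} sites. Sites with an arrow, and those in (3), are called \emph{frozen}. The remaining sites are low or high.
\end{definition}

At a frozen site, the first and last letters are distinct and do not depend on $W$. Next we assign to each site four words $a,a',b,b'$, indexed by the positions $2,\dots,k-1$.
\begin{itemize}
\item At a frozen site, $a=a'$ and $b=b'$ are the letterwise minimum and maximum of the words of the members of $\calT$.
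\item At a free site, $a=a'$ is constantly $0$ and $b=b'$ is constantly $1$.
\item At a low site, $a=a'$ is constantly $0$. The word $b$ is the least rising word, and $b'$ the least falling word, which equals $1$ on pair $2$ of the non-special factor.
\item At a high site, $b=b'$ is constantly $1$. The word $a$ is the greatest rising word, and $a'$ the greatest falling word, which equals $0$ on that pair.
\end{itemize}
The words of every $W\in\calT$ lie above $a$ and $a'$, and below $b$ and $b'$.

\begin{lem}\label{lem:lines}
Every $W\in\calT$ is admissible, and $a,a',b,b'$ decrease along lines.
\end{lem}
\begin{proof}
The words of $W$ are monotone by construction, so only the condition on lines needs proof. Consider a line for a pair in factor $g$.

Suppose first that the other two coordinates are special, so that the line lies in a gadget. For $W$, the claim is our observation about the table. Away from gates and from low and high sites, the four bounds are obtained by replacing every $x$, $\bar x$ and $*$ by $0$, or every one by $1$, and this preserves the inequalities. A low site is first on its three lines, so raising its letters is harmless. Dually, so is lowering the letters of a high site. There remain the two lines for pair $2$ through the gates. Through the low site, the lower bounds read $0,0,0$ and the upper bounds read $1,1,0$. Through the high site, they read $1,0,0$ and $1,1,1$.

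If $g=2$ and both other coordinates are non-special, then the relevant letters are constant along the line. In all remaining cases, they equal $\varphi(c^g)$ wherever $c^g$ is non-special. Special points satisfy $t_1+t_2+t_3=2$. So the line contains at most one of them, and $\varphi$ is $1$ before it and $0$ after it.
\end{proof}

Define families $U\subseteq V$ of $(k-2)$-sets as follows. Both agree with $\sgn$ on bad sets. For a site $c$ and distinct $i,j\in\{2,\dots,k-1\}$, put
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 & c[1,i] & c[i,j] & c[i,k]\\ \hline
U & 1-b_i & 0 & a_i\\
V & 1-a'_i & 1 & b'_i
\end{array}
\]
If $c$ is frozen, then $U(c[1,k])=V(c[1,k])$ is the first letter of its word. Otherwise $U(c[1,k])=0$ and $V(c[1,k])=1$. The only such sets which belong to more than one site are those obtained by deleting a whole pair, so these values are well defined.

\begin{lem}\label{lem:cuts}
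The families $U$ and $V$ are cuts of every $W\in\calT$.
\end{lem}
\begin{proof}
For $1<i<k$, the words of $U$ and $V$ on the packet of $c[i]$ are
\[
(1-b_i,0,\dots,0,a_i)\quad\text{and}\quad(1-a'_i,1,\dots,1,b'_i).
\]
Both have the direction prescribed by $W(c[i])$ if and only if
\begin{equation}\label{eq:bounds}
\max(a_i,a_i')\le W(c[i])\le\min(b_i,b_i').
\end{equation}
On the packets of $c[1]$ and $c[k]$, the words of $U$ are $(\bar b,p)$ and $(p,a)$, where $p=U(c[1,k])$. Those of $V$ are $(\overline{a'},p')$ and $(p',b')$, where $p'=V(c[1,k])$. These four words are constant at a free site, falling at a low site, and rising at a high site. At a frozen site with first letter $0$, they are falling on the packet of $c[1]$ and rising on that of $c[k]$. The opposite holds if the first letter is $1$. In each case this is the direction prescribed by $W$.

In particular $U$ and $V$ satisfy (A1). They satisfy (A2) by Lemma~\ref{lem:lines}; for the sets $c[1,i]$, the complementation makes up for the shift of positions by one. Theorem~\ref{thm:admissible} now deals with the packets of bad sets.
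\end{proof}

The next lemma says that the gadgets are rigid.

\begin{lem}\label{lem:rigid}
Every maximal chain of $[U,V]$ consists of cuts of some member of $\calT$.
\end{lem}
\begin{proof}
Extend the chain to a maximal chain of $B(n,d)$, with associated consistent family $W$. The words of $W$ are monotone and satisfy \eqref{eq:bounds}.

If a packet meets $V\setminus U$ without being contained in it, then $U$ or $V$ is non-constant on it. So $W$ directs it in the same way as every member of $\calT$. The packets contained in $V\setminus U$ are among those of the sets $c[i]$ for which $1<i<k$ or $c$ is free. It therefore suffices to show that $W$ agrees with a member of $\calT$ on these sets.

We claim that the words of $W$ decrease along lines. Fix a line whose pair has positions $i,i+1$. The set $\lambda=c[i,i+1]$ is the same for all its sites, and lies in $V\setminus U$. Let $X$ be the last member of the chain which does not contain $\lambda$. For $j\in\{i,i+1\}$, the set $\lambda$ precedes $c[j,k]$ in the packet of $c[j]$, so $W(c[j])=X(c[j,k])$. By Theorem~\ref{thm:admissible}, $X$ satisfies (A2), and this proves the claim.

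Now fix a gadget. At its low site, \eqref{eq:bounds} forces pairs $1$ and $3$ to be $00$, and monotonicity then forces pair $2$ to be $00$. Hence pair $2$ is $00$ at the gate $(0,0,0)$. So at this gate,
\[
\text{pair $1$ is $00$ or pair $3$ is $00$.}
\]
Dually, at the gate $(3,0,1)$,
\[
\text{pair $1$ is $11$ or pair $3$ is $11$.}
\]
At the frozen sites $(3,0,0)$ and $(0,0,1)$, the packets of $c[1]$ and $c[k]$ meet $V\setminus U$ without being contained in it. So the words of $W$ there have the marked directions.

Suppose that pair $3$ contains a $1$ at $(3,0,1)$. Then pair $3$ is $11$ at $(3,0,0)$. Hence pair $1$ is $11$ there, and therefore at every $(t_1,0,0)$. The first gate now makes pair $3$ equal to $00$ at $(0,0,0)$, and so at $(0,0,1)$. Hence pair $1$ is $00$ there, and therefore at every $(t_1,0,1)$. The second gate makes pair $3$ equal to $11$ at $(3,0,1)$. This is the table with $x=1$.

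If instead pair $3$ is $00$ at $(3,0,1)$, then pair $1$ is $11$ there. The same implications, followed through $(0,0,1)$, $(0,0,0)$ and $(3,0,0)$, give the table with $x=0$. Away from the junctions, the remaining letters in question are determined by \eqref{eq:bounds} and monotonicity.
\end{proof}

Call a $(k-1)$-set $Q$ \emph{varying} if $W(Q)$ is not constant on $\calT$. A \emph{literal} is a subset of $\calT$ of the form $\{W:W(Q)=\epsilon\}$ with $Q$ varying. The \emph{basic} subsets of $\calT$ are the following:
\begin{itemize}
\item the sixteen literals obtained by fixing one of the eight variables;
\item for each junction, the two subsets on which its first and last letters are $(1,0)$ or $(0,1)$.
\end{itemize}
For nonempty $\sigma\subseteq\calT$, let $\Gamma_\sigma$ be the union of the graphs $\Gamma_W$ for $W\in\sigma$, restricted to $V\setminus U$.

\begin{lem}\label{lem:component}
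The packets of the varying sets all lie in one strongly connected component $C$ of $\Gamma_\calT$. The restriction of $\Gamma_\sigma$ to $C$ is strongly connected if and only if $\sigma$ is contained in no basic subset.
\end{lem}
\begin{proof}
These packets lie in $V\setminus U$, by the definition of $U$ and $V$. Suppose that $\sigma$ is contained in no basic subset; this holds for $\sigma=\calT$. Whenever the letter $W(c[i])$ is a variable or the complement of one, $\Gamma_\sigma$ traverses the packet of $c[i]$ in both directions. Two packets at one site meet, and so do the packets of a given pair along one of its lines. So the packets just described form a connected union within each gadget, and the gadgets are joined at the junctions. Let $C_\sigma$ be the strongly connected component containing them.

All other varying sets belong to junctions. Let $c$ be a junction. The packets of $c[2]$ and $c[k-1]$ lie in $C_\sigma$. For any other $i$, and for $1<j<k$ with $j\ne i$, the set $c[i,j]$ lies between $c[i,2]$ and $c[i,k-1]$ in the packet of $c[i]$. So it belongs to $C_\sigma$. Finally, $c[1,k]$ has an edge from $C_\sigma$ unless the first and last letters are $(1,0)$ throughout $\sigma$, and it has an edge to $C_\sigma$ unless they are $(0,1)$ throughout $\sigma$. Thus $C_\sigma$ contains the packets of all varying sets. Since $\Gamma_\sigma$ and $\Gamma_\calT$ differ only on these packets, $C_\sigma=C_\calT$. We call this set $C$.

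Conversely, let $\sigma$ lie in a basic subset. Then there is a gate or junction $c$ whose first and last letters are $(1,0)$ throughout $\sigma$, or $(0,1)$ throughout $\sigma$. The only packets which contain $c[1,k]$ and another good set are those of $c[1]$ and $c[k]$. So $c[1,k]\in C$ is a source or a sink of $\Gamma_\sigma$.
\end{proof}

Let $U'$ be obtained from $U$ by adding all vertices of $\Gamma_\calT$ outside $C$ from which $C$ can be reached, and put $V'=U'\cup C$. Both are cuts of every member of $\calT$. For a collection $\calA$ of subsets of $\calT$, let $K(\calA)$ be the simplicial complex of all subsets of members of $\calA$.

\begin{lem}\label{lem:nerve}
The open interval $(U',V')$ is homotopy equivalent to $K(\calA_0)$, where $\calA_0$ is the collection of basic subsets.
\end{lem}
\begin{proof}
For $W\in\calT$, let $\Delta_W$ be the order complex of the cuts of $W$ strictly between $U'$ and $V'$. These complexes cover $(U',V')$ by Lemma~\ref{lem:rigid}. Their intersection over $W\in\sigma$ is the proper part of the lattice of lower sets of $\Gamma_\sigma|_C$. The underlying undirected graph of $\Gamma_\sigma|_C$ does not depend on $\sigma$, so it is connected. Hence no proper element of this lattice has a complement, and the intersection is empty or contractible. By Lemma~\ref{lem:component}, it is nonempty exactly when $\sigma\in K(\calA_0)$.
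\end{proof}

We compute this homotopy type in the slightly greater generality needed in Section~\ref{sec:tamari}.

\begin{lem}\label{lem:fifteen}
If $\calA$ is obtained from $\calA_0$ by adding any literals, then $K(\calA)\simeq\bigvee^{15}S^4$.
\end{lem}
\begin{proof}
We replace $K(\calA)$ by the nerve $M(\calA)$, whose simplices are the subcollections of $\calA$ with a common element.

\emph{Reduction to $\calA_0$.} For an assignment $\epsilon$ of the four outer variables, let $M_\epsilon$ consist of the subcollections having a common element with these values. The $M_\epsilon$ cover $M(\calA)$. By the gluing lemma, it suffices to show that $M(\calA_0)\subseteq M(\calA)$ restricts to a homotopy equivalence on $\bigcap_{\epsilon\in E}M_\epsilon$ for every nonempty $E$. If some outer variable is constant on $E$, then both intersections are cones.

Otherwise the intersection is a join of four complexes $L$, one for each junction. Indeed, each member of $\calA$ which does not fix an outer variable is a condition on the word at a single junction, and these words may be chosen independently. Write the word at a junction as
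\[
(w,\ \alpha,\alpha,\ \text{middle letters},\ \beta,\beta,\ w').
\]
Here $\alpha$ and $\beta$ are outer variables or their complements, and the inner variable occurs among the middle letters. If $\alpha\ne\beta$, then $(w,w')=(\alpha,\beta)$, and the middle letters form any word monotone from $\alpha$ to $\beta$. If $\alpha=\beta$, then the middle letters equal $\alpha$, and $(w,w')$ is $(1,0)$, $(0,1)$ or $(\alpha,\alpha)$.

Both $\alpha$ and $\beta$ vary over $E$. According to the set of values taken by $(\alpha,\beta)$, the complex $L$ is as follows.
\begin{itemize}
\item For $\{00,11\}$, it is two disjoint simplices. They consist of the conditions on $(w,w')$ satisfied by $(1,0)$, and of those satisfied by $(0,1)$.
\item For $\{10,01\}$, it is two disjoint simplices. They consist of the literals setting a middle letter to $0$, and of those setting one to $1$.
\item For three values, it is a single one of these four simplices.
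\item For four values, it is empty.
\end{itemize}
Each of these simplices contains a basic subset, so the reduction follows.

\emph{The case $\calA=\calA_0$.} Attach real coordinates $f_1,\dots,f_4$ to the outer variables, in cyclic order, and read the letters $1,0$ as the signs $+,-$. At a junction, $\alpha$ and $\beta$ are the signs of linear forms $f_\alpha=\pm f_i$ and $f_\beta=\pm f_j$, with $i$ and $j$ adjacent. Let the inner variable correspond to the sign of $f_\alpha+f_\beta$, and let $(w,w')=(1,0)$ and $(0,1)$ correspond to the two signs of $f_\alpha-f_\beta$. This identifies $\calA_0$ with the $24$ forms $\pm f_i$ and $\pm f_i\pm f_{i+1}$. By the description above, a maximal simplex of $M(\calA_0)$ consists of the forms declared positive by
\begin{itemize}
\item a choice of signs $\epsilon\in\{\pm\}^4$ for the $f_i$, and
\item an independent choice, for each $i$, of which of $|f_i|$ and $|f_{i+1}|$ is larger.
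\end{itemize}

Such a choice is realized by a point of $\mathbb R^4$ unless the four comparisons form a cycle. The realizable choices generate the nerve $M'$ of the cover of $\mathbb R^4\setminus0$ by the $24$ open half-spaces, so $M'\simeq S^3$. Reversing one comparison of a cycle makes it realizable. Hence the simplices outside $M'$ are those containing one of the sixteen sets
\[
\gamma_\epsilon=\{\epsilon_if_i-\epsilon_{i+1}f_{i+1}:i\in\mathbb Z/4\}.
\]
No simplex contains two of these. Each $\gamma_\epsilon$ lies in exactly two maximal simplices, with signs $\epsilon$ and $-\epsilon$, and these meet only in $\gamma_\epsilon$. So its link is two disjoint simplices, one containing $f_1$ and the other $-f_1$.

Up to homotopy, $M(\calA_0)$ is therefore obtained from $M'$ by attaching sixteen $4$-cells along the spheres $\partial\gamma_\epsilon*\{f_1,-f_1\}$. The six corresponding half-spaces already cover $\mathbb R^4\setminus0$, and this sphere is their nerve. So every attaching map is a homotopy equivalence, and $M(\calA_0)\simeq\bigvee^{15}S^4$.
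\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bruhat}]
Apply Lemmas~\ref{lem:nerve} and~\ref{lem:fifteen} to $(U',V')$.
\end{proof}

\begin{rmk}\label{rmk:small}
One gadget is enough to contradict Reiner's conjecture. For $k=d+3\ge8$, let the ground set consist of a point, one factor, and $k-7$ further points. Declare no point special, and replace the starred entries by $x00\dn$ and $\bar x00\dn$. The proofs of Lemmas~\ref{lem:lines}--\ref{lem:nerve} apply, with $\calT$ consisting of two elements, and they give an open interval of $B(d+15,d)$ homotopy equivalent to $S^0$. A facial interval with this homotopy type either has rank two or adds a single packet, whereas $C$ contains several packets. So this interval is not facial.
\end{rmk}

\section{Grids in Orientals}\label{sec:retract}

We now relate grids to orientals. Let $G=[m_1]\otimes\dots\otimes[m_k]$ with all $m_i\ge1$, and put $N=\sum(m_i+1)$. Divide the vertices of $\calO_N$ into consecutive groups of sizes $m_i+1$, and regard each group as a path. Let $J\subseteq\calO_N$ be the simplicial join of these paths.

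We write the join of chains as a product. Using the augmented boundary, in which a vertex has boundary the empty simplex $\varnothing$, we have
\[
\partial(x\cdot y)=\partial x\cdot y+(-1)^{|x|+1}x\cdot\partial y.
\]
Identify the $i$-th path with $[m_i]$, preserving its direction for odd $i$ and reversing it for even $i$. The simplices of $J$ which meet every path then correspond to the faces of $G$. We call the others \emph{side simplices}. Sending them to zero defines a positive chain map $\rho:J\to G$ of degree $1-k$. This correspondence is a form of the Cayley trick (see \cite[\S9.2]{DRS}).

\begin{thm}\label{thm:retract}
There is a positive linear map $s:G\to J$ of degree $k-1$ with $\rho s=\id$, which commutes with $\partial$ in positive degrees and sends cells to cells.
\end{thm}
\begin{proof}
It is enough to arrange, in place of the last property, that the images of the vertices of $G$ are cells with a common boundary. The image of a table can then be continued downwards by a table of one of these. We argue by induction on the number $j$ of paths, taking $s=\id$ for $j=1$.

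Let $s$ be given for a grid $G$ with $j$ paths. Let $a_0$ be the initial vertex of $G$ if $j$ is odd, and the terminal vertex if $j$ is even. Fix a table $(x_i^\pm)$ of $s(a_0)$, and extend it by $x_{-1}^+=\varnothing$, $x_{-1}^-=0$, and by zero in all other degrees. Put $z^\pm=x_{j-2}^\pm$. Thus $\partial s(a)=z^+-z^-$ for every vertex $a$.

For a face $a=a_1\otimes\dots\otimes a_j$, put
\[
h(a)=\sum_i a_1\otimes\dots\otimes a_{i-1}\otimes p_i\otimes(a_0)_{i+1}\otimes\dots\otimes(a_0)_j.
\]
The sum is over those $i$ for which $a_i,\dots,a_j$ are all vertices, and $p_i$ is the sum of the edges between $a_i$ and $(a_0)_i$. The map $h$ is positive, and $a\mapsto(-1)^{|a|+j+1}h(a)$ is the standard contraction of $G$ onto $a_0$. Hence
\[
h\partial a-\partial ha=(-1)^{|a|+j}a\quad\text{for }|a|>0,\qquad
\partial ha=(-1)^j(a_0-a)\quad\text{for }|a|=0.
\]

Let the next path be $[m]$, with vertices $v_0,\dots,v_m$. Write $\pi_{t,t'}$ for the sum of its edges between $v_t$ and $v_{t'}$, and put $\pi=\pi_{0,m}$. For an edge $\beta$ of $[m]$, define $s'(a\otimes\beta)=s(a)\cdot\beta$. For a vertex, define
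\[
s'(a\otimes v_t)=s(a)\cdot v_t+s(ha)+
\begin{cases}
z^+\cdot\pi_{0,t}+z^-\cdot\pi_{t,m}, & |a|=0,\\
0, & |a|>0.
\end{cases}
\]
This map is positive. All terms after the first consist of side simplices, so $\rho s'=\id$.

If $\beta$ runs from $v_{t-1}$ to $v_t$, then $\partial s'(a\otimes\beta)$ and $s'\partial(a\otimes\beta)$ are both equal to
\[
\partial s(a)\cdot\beta+(-1)^{|a|}s(a)\cdot(v_t-v_{t-1}).
\]
For $|a|>0$ we have
\[
\partial s'(a\otimes v_t)=s(\partial a)\cdot v_t+(-1)^{|a|+j}s(a)+s(\partial ha)=s(\partial a)\cdot v_t+s(h\partial a).
\]
This is $s'(\partial a\otimes v_t)$, since the terms in $z^\pm$ cancel when $|a|=1$. For $|a|=0$ we find
\[
\partial s'(a\otimes v_t)=(-1)^js(a_0)+z^+\cdot v_0-z^-\cdot v_m+\partial z^+\cdot\pi,
\]
which depends on neither $a$ nor $t$.

It remains to see that one of these images is a cell. Let $v^-$ and $v^+$ be the first and last vertices of the new path, in the order of $\calO_N$. The boundary formula shows that
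\[
y_i^\epsilon=x_{i-2}^\epsilon\cdot\pi+
\begin{cases}
x_{i-1}^\epsilon\cdot v^+, & (-1)^i\epsilon=+,\\
x_{i-1}^\epsilon\cdot v^-+x_i^\epsilon, & (-1)^i\epsilon=-
\end{cases}
\]
is a table; it is the join of the cells $s(a_0)$ and $\pi$ (cf.\ \cite{AM}). Its entry $y_j^-$ is $z^-\cdot\pi+s(a_0)\cdot v_0=s'(a_0\otimes v_0)$.
\end{proof}

\section{The Higher Stasheff--Tamari Orders}\label{sec:tamari}

In this section we carry the interval of Section~\ref{sec:bruhat} along $s$. A retraction of posets need not preserve the homotopy types of open intervals, so we must keep track of the side simplices.

Keep the notation of Section~\ref{sec:bruhat}. A necklace of $m$ squares is the subcomplex of $[m]\otimes[m]$ formed by the diagonal squares. Thus $T$ is a subcomplex of a grid $G$ with $k$ paths and $\sum m_i=n$. Put
\[
N=n+k=2k+36,\qquad D=2k-4,\qquad u=[U'],\qquad v=[V'].
\]
By Lemma~\ref{lem:cell} and Theorem~\ref{thm:retract}, $su$ is a $D$-cell of $\calO_N$. Lemma~\ref{lem:whisker} identifies $[su,sv]$ with an interval of $S(N,D)$, and we use the language of Section~\ref{subsec:tamari} accordingly. For $W\in\calT$, let $c_W$ be the sum of the terms of $\langle W\rangle$ whose direction sets lie in $C$. It is a filling of $(u,v)$.

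\begin{lem}\label{lem:fillings}
\leavevmode
\begin{enumerate}
\item No nonzero $(D+1)$-cycle of $J$ consists of side simplices.
\item The fillings of $(su,sv)$ in $\calO_N$ are exactly the chains $s(c_W)$ for $W\in\calT$.
\item For a side simplex $\theta$, the set of $W$ such that $\theta$ occurs in $s(c_W)$ is empty, or all of $\calT$, or a literal.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A side simplex of dimension $D+1=2k-3$ misses one path and contains an edge of each of the others. Those missing different paths have no common facet. Those missing a given path correspond to the top faces of a grid with $k-1$ paths, which support no nonzero cycle.

(2) A simplex lies in $J$ as soon as all its edges do. Every edge of a $(D+1)$-simplex lies in one of its source facets. So by Lemma~\ref{lem:sweep}(3), any filling $c$ of $(su,sv)$ lies in $J$, and $\rho c$ is a filling of $(u,v)$ in $G$.

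Similarly, a face of $G$ lies in $T$ as soon as its projections to certain pairs of coordinates lie in the necklaces. A face of dimension at least three has a source facet with the same projection to any given pair. So $\rho c$ lies in $T$. By Lemmas~\ref{lem:sweep}(1), \ref{lem:flip} and~\ref{lem:rigid}, we have $\rho c=c_W$ for some $W\in\calT$. Now (1) gives $c=s(c_W)$.

(3) Let $W,W'\in\calT$. The terms of $\langle W\rangle$ with direction set outside $C$ do not depend on $W$, by Lemma~\ref{lem:component}. So $c_W-c_{W'}=\langle W\rangle-\langle W'\rangle$. As $T$ is contractible, this cycle is $\partial\gamma$ for some chain $\gamma$ of $T$.

For a $(k-1)$-set $Q$, let $\kappa_Q$ be the cochain on $\square^n$ which adds up the coefficients of the faces with direction set $Q$. It vanishes on boundaries, and hence on cycles. Join $W$ and $W'$ to the empty family by chains in $B(n,d+1)$. Lemma~\ref{lem:flip} then produces a chain of $\square^n$ with the same boundary as $\gamma$, on which $\kappa_Q$ has the value $W(Q)-W'(Q)$. Hence $\kappa_Q(\gamma)=W(Q)-W'(Q)$.

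Let $\hat\gamma$ be the chain of $J$ obtained by replacing each face in $\gamma$ by the corresponding simplex. By (1), $\partial\hat\gamma=s(c_W)-s(c_{W'})$. A side simplex $\theta$ occurs with sign $+$ in the boundary of each simplex obtained from it by adding a vertex of the missing path. If the edges of $\theta$ are those of a good $(k-1)$-set $Q$, then its coefficient in $\partial\hat\gamma$ is therefore $W(Q)-W'(Q)$. Otherwise this coefficient is zero. The coefficients of $s(c_W)$ are $0$ or $1$, so the claim follows.
\end{proof}

\begin{thm}\label{thm:tamari}
For every even $D\ge36$, the poset $S(D+40,D)$ has an open interval homotopy equivalent to $\bigvee^{15}S^4$.
\end{thm}
\begin{proof}
Choose a minimal subinterval $[x,y]\subseteq[su,sv]$ such that $\rho x=u$, $\rho y=v$, and $x$ and $y$ are cuts of every $s(c_W)$. A filling between two chains with the same image under $\rho$ consists of side simplices, by Lemma~\ref{lem:sweep}(2). It is then unique, by Lemma~\ref{lem:fillings}(1). So the fillings $c'_W$ of $(x,y)$ are obtained from the $s(c_W)$ by deleting a fixed set of side simplices.

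Let $\Delta'_W$ be the order complex of the cuts of $c'_W$ other than $x$ and $y$. These complexes cover the open interval $(x,y)$. Their intersection over $W\in\sigma$ is the proper part of the lattice of common cuts. By Lemma~\ref{lem:flip}, $\rho$ induces a lattice map from the cuts of $c'_W$ to the cuts of $W$ between $U'$ and $V'$.

We claim that no proper common cut has a complement. Otherwise, for $W\in\sigma$, the filling $c'_W$ splits into two nonempty parts with no common facet. The graph on $C$ is connected, so one part, say $e$, consists of side simplices. Its interior is a union of components of the interior of the region between $x$ and $y$. So every filling of $(x,y)$ has a part with the same boundary as $e$. Then $x+\partial e$ is a cut of every $s(c_{W'})$, which contradicts minimality. Thus all intersections are empty or contractible, and $(x,y)$ is homotopy equivalent to the complex $K'$ of those $\sigma$ which have a proper common cut.

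If $\sigma\in K(\calA_0)$, then its members have a common cut $X$ with $U'<X<V'$. The chain $(s[X]\vee x)\wedge y$ is a common cut of the $c'_W$ for $W\in\sigma$, and its image under $\rho$ is $[X]$. Hence $K(\calA_0)\subseteq K'$.

Now let $\sigma\in K'\setminus K(\calA_0)$, with proper common cut $t$. Then $\rho t$ is $u$ or $v$. We treat the first case; the second is the same with sources and targets exchanged. The filling of $(x,t)$ is unique and consists of side simplices. Let $\theta$ be one of them whose source facets lie in $x$, and let $A$ be the set of $W$ such that $\theta$ occurs in $c'_W$. Then $\sigma\subseteq A$. Moreover $x+\partial\theta$ is a proper cut of $c'_W$ for all $W\in A$, so $A\in K'$. By minimality $A\ne\calT$, so $A$ is a literal by Lemma~\ref{lem:fillings}(3).

Therefore $K'=K(\calA)$, where $\calA$ is obtained from $\calA_0$ by adding literals. Lemma~\ref{lem:fifteen} completes the proof.
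\end{proof}

\begin{cor}\label{cor:unbounded}
Let $m\ge1$. For $d\ge17$ and for even $D\ge36$, the M\"obius functions of
\[
B\bigl(m(d+39),\,d\bigr)\qquad\text{and}\qquad S\bigl(m(D+39)+1,\,D\bigr)
\]
take the value $15^m$.
\end{cor}
\begin{proof}
The intervals of Theorems~\ref{thm:bruhat} and~\ref{thm:tamari} have $\mu=15$, and $\mu$ is multiplicative on products. For the higher Bruhat orders, apply Example~\ref{ex:product}.

For the Stasheff--Tamari orders, write the interval as $[x,y]$, where $x$ and $y$ are triangulations of $C(N,D)$. Place $m$ copies of $\calO_N$ in a row inside $\calO_{m(N-1)+1}$, with consecutive copies sharing a vertex. Each copy of $x$ is a cell from the first to the last vertex of its oriental, so their sum is a cell. By Lemma~\ref{lem:sweep}(3), the interval from this sum to the sum of the copies of $y$ is $[x,y]^m$. By Lemma~\ref{lem:whisker}, it is an interval of $S(m(N-1)+1,D)$.
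\end{proof}

\end{document}
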